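\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fl}{\mathbf{a}}
\newcommand{\Tr}{\mathcal{T}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp maximal regularity for quasilinear Neumann problems]{Sharp maximal regularity and a critical weak-type estimate for quasilinear Neumann problems with superlinear first-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Neumann problems modelled on $-\Delta_pu+|Du|^\gamma=f$, for all $p>1$ and $\gamma>p-1$. We bound $|Du|^\gamma$ in $L^q$ by a multiple of $\|f\|_{L^q}$ for every finite $q>1$ above $q_c=N(\gamma-p+1)/\gamma$, and find the exact rate at which the constant blows up as $q\downarrow q_c$. At $q=q_c>1$ we prove a linear weak-type inequality, which requires neither smallness nor uniform integrability of $f$. The constants are the same for all bounded convex domains, and the estimates also hold on nonconvex $C^1$ domains. In the presence of a zero-th order term we show that the optimal growth of the bound is $\|f\|_{L^q}^{q/(q-q_c)}$.
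\end{abstract}

\maketitle

\section{Introduction}

For the Poisson equation, the Calder\'on--Zygmund theory bounds the second derivatives of a solution in $L^q$ by a multiple of the $L^q$-norm of the source. The constant blows up as $q$ decreases to the endpoint $q=1$, where a weak-type inequality survives. We show here that the same picture, with another endpoint, describes the first-order term in Neumann problems whose model is
\begin{equation}\label{model}
\lambda u-\dv(|Du|^{p-2}Du)+|Du|^\gamma=f\ \text{ in }\Omega\subset\R^N,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
with $N\ge2$, $p>1$, $\gamma>p-1$ and $\lambda\geq0$. Set
\[
\theta=\frac{\gamma}{\gamma-p+1},\qquad \theta'=\frac{\gamma}{p-1},\qquad q_c=\frac N\theta .
\]
For $\lambda=0$ our main result, Theorem \ref{main}, gives the a priori estimates
\begin{align}
\max\{1,q_c\}<q<\infty\quad&\Longrightarrow\quad \big\||Du|^\gamma\big\|_{L^q(\Omega)}\le C\Big(\frac q{q-q_c}\Big)^{1/q}\|f\|_{L^q(\Omega)},\label{i1}\\
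q=q_c>1\quad&\Longrightarrow\quad \big\||Du|^\gamma\big\|_{L^{q,\infty}(\Omega)}\le C\|f\|_{L^q(\Omega)}.\label{i2}
\end{align}
They hold on every bounded convex domain, smooth or not, with a constant $C=C(N,p,\gamma,q)$ which \emph{does not depend on the domain} and is locally bounded in $q\in(1,\infty)$. With a constant depending on $\Omega$, they hold on all bounded $C^1$ domains. For $\lambda>0$ we prove in Theorem \ref{zero} that, uniformly in $\lambda$,
\begin{equation}\label{i3}
\max\{1,q_c\}<q<\infty\quad\Longrightarrow\quad\lambda\|u\|_{L^q(\Omega)}+\big\||Du|^\gamma\big\|_{L^q(\Omega)}\le C\Big(1+\|f\|_{L^q(\Omega)}^{\frac q{q-q_c}}\Big).
\end{equation}
These statements are sharp. For $1<q<q_c$ even the weak-type bound is false. The blow-up rate in \eqref{i1} (when $q_c>1$) and the exponent in \eqref{i3} are attained, and \eqref{i1} fails on general Lipschitz domains.

For $p=2$, maximal $L^q$-regularity above $q_c$ was conjectured by P.-L. Lions and proved by Cirant and Goffi \cite{CG} for periodic solutions and $q>2$. Neumann and Dirichlet problems were treated in \cite{GP,G}, interior estimates in \cite{CV,CKWZ}, and the endpoint with uniformly integrable data in \cite{G,K}. The work closest to ours is that of Cirant, Goffi and Leonori. In \cite[Theorem 3.1]{CGL} they bound $|Du|^\gamma$ in $L^q$ when $p\ge2$, $q>\max\{2,q_c\}$ and $\Omega$ is convex and $C^2$, by a constant depending implicitly on $\|f-\lambda u\|_{L^q}$ and $\|Du\|_{L^1}$. They also reach $q=q_c>2$ for small data or, if $\lambda>0$, for uniformly integrable data. They leave open the case $p<2$ and the ``strong'' form of the estimate, with explicit dependence on $f$, and they expect that convexity can be dropped. The first two questions are still listed as open in \cite{G26}, where the strong form is proved for $N=p=\gamma=q=2$ following an idea of Lions. For Lipschitz bounds under natural growth see \cite{AC}. Estimate \eqref{i1} answers all three questions for the operators and Hamiltonians of \cite{CGL}. We have not found \eqref{i2} in the literature even for $p=2$.

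Our approach has a local and a global part. Locally, we show that if $f$ is small in a scale-invariant sense, then so is $|Du|^\gamma$, which can then be absorbed in a Calder\'on--Zygmund estimate for the diffusion. Smallness is propagated by induction on the scale, a quantitative counterpart of the blow-up and Liouville arguments of \cite{CV,K}. The integral Bernstein method of \cite{Lions,CGL} is applied only to an auxiliary Lipschitz function and with one large exponent, and this is why the restrictions $p\geq 2$ and $q>2$ disappear. Globally, we attach to each point the first scale at which $f$ stops being small, in the spirit of the critical radius of a Schr\"odinger potential \cite{Shen}. A covering argument that selects the \emph{smallest} balls first then controls $|Du|^\gamma$, on average, by $|f|$ and finitely many profiles $(R_j+|x-x_j|)^{-\theta}$. Both \eqref{i1} and \eqref{i2} reflect the integrability of these profiles.

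\medskip
\textit{Plan of the paper}. Section \ref{s_loc} contains the local estimate. We prove \eqref{i1} and \eqref{i2} in Section \ref{s_max}, and \eqref{i3} in Section \ref{s_zero}. The examples showing sharpness are in Section \ref{s_fin}.

\section{Local gradient estimates for $p>1$ on convex sets}\label{s_loc}

Let $\eps\ge0$, $\jb\xi=(\eps+|\xi|^2)^{1/2}$ and $A(\xi)=a(\jb\xi)\xi$, with $A(0)=0$. We assume that $a\in C^1(0,\infty)$, that $H$ is continuous on $\R^N$ and locally Lipschitz away from the origin, and that for some $\kappa\ge1$
\begin{gather}
\kappa^{-1}\le 1+\frac{ta'(t)}{a(t)}\le\kappa,\qquad \kappa^{-1}t^{p-2}\le a(t)\le\kappa t^{p-2},\tag{A}\label{A}\\
\kappa^{-1}\jb\xi^\gamma\le H(\xi)\le\kappa\jb\xi^\gamma,\qquad |H_\xi(\xi)|\le\kappa\jb\xi^{\gamma-1}.\tag{H}\label{H}
\end{gather}
These hypotheses are in force throughout. All constants may depend on $N,p,\gamma,\kappa$; further dependences are indicated, and none depends on $\eps$. The field $A$ is the gradient of a convex function $\Psi$ with $\Psi(0)=0$, and the eigenvalues of $A_\xi(\xi)$ are comparable to $\jb\xi^{p-2}$. Hence
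\begin{equation}\label{mono}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c\,(\jb\xi+|\xi-\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{equation}
We use the notation
\[
h=\jb{Du}^\gamma,\qquad \|g\|_{t,S}=\Big(\frac1{|S|}\int_S|g|^t\Big)^{1/t}.
\]

In this section $K$ is any bounded open convex set, and \emph{no constant depends on $K$}. All balls are centred at points of $K$. We put $K_r(x)=K\cap B_r(x)$ and omit the centre when it is fixed. For $r\le R$ and $1\le t<\infty$ we have
\begin{equation}\label{geom}
|K_R|\le (R/r)^N|K_r|,\qquad \|z-\bar z\|_{\frac{tN}{N-1},K_r}\le C(N,t)\,r\|Dz\|_{t,K_r},
\end{equation}
where $\bar z$ is the mean of $z$ on $K_r$. The first inequality follows by dilation. For the second, John's lemma writes $K_r$ as the image of a convex set lying between $B_1$ and $B_N$ under an affine map with Lipschitz constant at most $r$, and such sets have a uniform Sobolev--Poincar\'e constant. As usual, $\bar z$ can be dropped if $z$ vanishes on a fixed proportion of $K_r$.

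We write ``$-\dv\fl=F$ in $K_R$'' if $\int\fl\cdot D\varphi=\int F\varphi$ for all bounded $\varphi\in W^{1,p}(K_R)$ that vanish outside a smaller concentric ball. This includes the Neumann condition on $\partial K\cap B_R$. In view of nonconvex domains we allow small errors in the equation. We call $u\in W^{1,p}(K_R)$ a \emph{$\delta$-solution with datum $f\ge0$} if $h,f\in L^1(K_R)$ and $-\dv\fl=F$ in $K_R$ for some $\fl$ and $F$ such that
\begin{gather}
\fl\cdot Du\ge0,\qquad|\fl-A(Du)|\le\delta\jb{Du}^{p-1},\label{flux}\\
|F+H(Du)|\le f+\delta h.\notag
\end{gather}
The substitution
\begin{equation}\label{scal}
u\mapsto r^{-1}t^{-1/\gamma}u(x+r\,\cdot)
\end{equation}
changes $K,\eps,a,H$ into objects of the same kind, with the same $\kappa$. It preserves \eqref{flux}, divides $h$ by $t$ and multiplies $F$ by $rt^{-1/\theta'}$. For $t=r^{-\theta}$ we call it the \emph{natural scaling}: it preserves $\delta$-solutions and multiplies both $h$ and $f$ by $r^\theta$.

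Finally, for $1<s\le m<\infty$ and $T\in(0,\infty]$ we set
\[
\Phi(y)=\Phi^{s,m}_T(y)=\min\{y^m,T^{m-s}y^s\},\qquad \Phi^{s,m}_\infty(y)=y^m .
\]
This function is increasing and satisfies
\begin{equation}\label{Phi}
\Phi(\ell y)\le\ell^m\Phi(y)\quad(\ell\ge1),\qquad \int_0^y\frac{\Phi'(t)}t\,dt\le\frac m{s-1}\,\frac{\Phi(y)}y .
\end{equation}

\begin{thm}\label{local}
Let $1<s\le m<\infty$, $s\ge q_c$ and $\eta\in(0,1]$. There are $\delta\in(0,1)$ and $C$, depending on $s,m,\eta$, with the following property. Let $u$ be a $\delta$-solution with datum $f$ in $K_R$, let $h\in L^s(K_R)$, and suppose that
\begin{equation}\label{small}
r^\theta\|f\|_{s,K_r(x)}\le\delta\qquad\text{whenever }B_r(x)\subset B_R .
\end{equation}
Then, for $\Phi=\Phi_T^{s,m}$ and every $T$,
\[
\int_{K_{R/2}}\Phi(h)\le\eta\int_{K_R}\Phi(f)+C|K_R|\,\Phi\big(\min\{R^{-\theta},\|h+f\|_{1,K_R}\}\big).
\]
The constants are uniform for $s,m$ in compact subsets of $(1,\infty)$.
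\end{thm}

The proof takes four lemmas. In the first one, \eqref{lip} is a bound of the type proved in \cite{CM,BL}, and \eqref{bern} localizes the computation of \cite[Section 2]{CGL}. We give the argument since we need constants independent of $K$.

\begin{lemma}\label{L1}
There are $m_0>\max\{2N,p'\}$ and $C$ such that, if $w\in W^{1,p}(K_4)$ and $-\dv A(Dw)=F\in L^{m_0}(K_4)$ in $K_4$, then $v=\jb{Dw}$ satisfies
\begin{align}
\sup_{K_2}v^{p-1}&\le C\|v^{p-1}\|_{\frac12,K_3}+C\|F\|_{m_0,K_3},\label{lip}\\
\|v^\gamma\|_{m_0,K_1}&\le C+C\|F+H(Dw)\|_{m_0,K_2}.\label{bern}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the smooth case.} Suppose that $\eps>0$, that $a$ and $\partial K$ are smooth, and that $w$ is smooth in $\overline K\cap B_3$. Let $\zeta\geq0$ be a cut-off function supported in $B_3$, let $\beta\ge p$ and $\psi=\zeta^2v^\beta$. We multiply the equation by $-\dv(\psi Dw)$ and integrate by parts twice. Since $\partial_\nu w=0$ and $D^2w\,Dw=vDv$, we obtain
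\[
\int\psi\operatorname{tr}(D^2w\,A_\xi\,D^2w)+\int vA_\xi Dv\cdot D\psi-\frac12\int_{\partial K}\psi\,a(v)\,\partial_\nu|Dw|^2=-\int F\dv(\psi Dw).
\]
By convexity $\partial_\nu|Dw|^2\le0$ (see \cite[Lemma 2.4]{CGL}). Therefore
\[
I:=\int\zeta^2v^{p-2+\beta}\big(|D^2w|^2+\beta|Dv|^2\big)\le C\int|D\zeta|^2v^{p+\beta}+C\Big|\int F\dv(\psi Dw)\Big|.
\]
For any function $G$ and any $\tau>0$, Young's inequality gives
\begin{equation}\label{young}
\Big|\int G\dv(\psi Dw)\Big|\le\tau I+\int|D\zeta|^2v^{p+\beta}+C_\tau\beta\int\zeta^2G^2v^{\beta+2-p}.
\end{equation}
The constants so far do not depend on $\beta$.

Take first $G=F$. Let $k>\|F\|_{m_0,K_3}$, $g=\max\{v^{p-1},k\}$ and $\ell=\frac{p+\beta}{p-1}\ge2p'$. Then
\[
\int|D(\zeta g^{\ell/2})|^2\le C\ell^2\int\big(|D\zeta|^2+\zeta^2k^{-2}F^2\big)g^\ell .
\]
Here $\|k^{-2}F^2\|_{m_0/2,K_3}\le1$ and $m_0/2>N$. Moser's iteration, based on \eqref{geom}, yields $\sup_{K_{r_1}}g\le C(r_2-r_1)^{-C}\|g\|_{2p',K_{r_2}}$ for $2\le r_1<r_2<3$. Interpolation and the iteration lemma \cite[Lemma 6.1]{Giusti} lower the exponent $2p'$ to $1/2$, which proves \eqref{lip}.

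Take next $G=F+H(Dw)$. Integrating by parts,
\[
\Big|\int H(Dw)\dv(\psi Dw)\Big|\le\kappa\int\psi v^\gamma|Dv|\le\tau I+\frac{C_\tau}\beta J,\qquad J:=\int\zeta^2v^{2\gamma+\beta+2-p}.
\]
The equation gives $v^{2\gamma}\le C(G^2+v^{2p-4}|D^2w|^2)$. Combining these facts with \eqref{young},
\[
J\le CI+C\int\zeta^2G^2v^{\beta+2-p}\le\frac C\beta J+C\int|D\zeta|^2v^{p+\beta}+C\beta\int\zeta^2G^2v^{\beta+2-p}.
\]
Fix $\beta$ so large that $C/\beta\le1/2$ and $m_0:=2+(\beta+2-p)/\gamma>\max\{2N,p'\}$. We arrive at
\[
\int\zeta^2(v^\gamma)^{m_0}\le C\int|D\zeta|^2(v^\gamma)^{m_0-2/\theta}+C\int\zeta^2G^2(v^\gamma)^{m_0-2}.
\]
Choosing $\zeta=\zeta_0^{m_0\theta/2}$, with $\zeta_0$ a cut-off between $B_1$ and $B_2$, we get \eqref{bern} from Young's inequality.

\emph{Step 2: approximation.} Choose smooth convex sets $K^j\uparrow K$ and smooth $F_j\to F$ in $L^{m_0}$. Replace $\eps$ by $\eps+1/j$ and $H$ by $\max\{H,j^{-\gamma/2}\}$, and mollify $a$ in the variable $\log t$. Then \eqref{A} and \eqref{H} hold uniformly in $j$. Let $w_j$ minimize $\int_{K^j\cap B_4}(\Psi_j(Dz)-F_jz)$ among the functions $z$ equal to $w$ outside $B_3$. If $K\subset B_3$ there is no constraint; in that case $F$ has mean zero, and we take $F_j$ and $w_j$ with mean zero. By \cite{Lieb} and Schauder theory, $w_j$ is smooth in $\overline{K^j}\cap B_3$, so Step 1 applies to it.

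Comparison with $w$ and \eqref{geom} bound $w_j$ in $W^{1,p}(K^j\cap B_4)$. By lower semicontinuity, every local weak limit minimizes the limit functional, so by strict convexity its gradient is $Dw$. The estimate of $I$ bounds $v_j^{(p-2+\beta)/2}Dw_j$ in $W^{1,2}_{\rm loc}(K_3)$, and hence $Dw_j\to Dw$ a.e. along a subsequence. We pass to the limit in \eqref{lip} using the $L^p$ bound on $Dw_j$, and then in \eqref{bern} using the uniform bound \eqref{lip}.
\end{proof}

Next we approximate $u$ by a Lipschitz function. The truncations come from the theory of equations with measure data \cite{BG,DMOP}; for comparison estimates with $p$ near $1$ see \cite{NP}. We only need closeness in measure, which can be proved for all $p>1$ at once.

\begin{lemma}\label{L2}
For $M\ge1$ and $\tau\in(0,1)$ there are $\Lambda=\Lambda(M)$ and $\bar\delta=\bar\delta(M,\tau)>0$ with the following property. Let $0<\delta\le\bar\delta$, let $u\in W^{1,p}(K_8)$ and $\fl$ satisfy \eqref{flux}, and let $-\dv\fl=F_1+F_2$ in $K_8$, where
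\[
\|h\|_{1,K_8}\le M,\qquad\|F_1\|_{m_0,K_8}\le M,\qquad\|F_2\|_{1,K_8}\le\delta .
\]
Then there are a constant $c_0\in[-\delta,\delta]$ and a solution $w$ of $-\dv A(Dw)=F_1+c_0$ in $K_4$ such that
\[
\jb{Dw}\le\Lambda\ \text{ in }K_2,\qquad|K_2\cap\{|Du-Dw|>\tau\}|\le\tau|K_2| .
\]
\end{lemma}

\begin{proof}
We divide the Lebesgue measure by $|K_8|$ and let constants depend on $M$. We write $\omega$ for quantities that tend to $0$ with $\delta$, at a rate depending only on $M$. Let $F=F_1+F_2$, let $\Tr_\sigma$ be the truncation at the levels $\pm\sigma$, and assume that $0$ is a median of $u$ on $K_7$.

\emph{Step 1: truncation of $u$.} Since $\eps^{\gamma/2}\le M$, \eqref{flux} gives $\jb{Du}^p\le C\fl\cdot Du+C$ for small $\delta$. Moreover $|\fl|\le Ch^{1/\theta'}$ is bounded in $L^{\theta'}$. Testing with $\Tr_\sigma u$ times a cut-off, and then using \eqref{geom}, we find for $\sigma\ge1$
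\begin{equation}\label{trunc}
\int_{K_7\cap\{|u|<\sigma\}}\jb{Du}^p\le C\sigma,\qquad|K_7\cap\{|u|\ge\sigma\}|\le C\sigma^{1-p}.
\end{equation}
Let $k=\delta^{-1/2}$, $u_k=\Tr_ku$ and $S_n=\min\{1,n(k-|u|)^+\}$. Testing with $\operatorname{sign}(u)(1-S_n)$ times a cut-off gives
\[
n\int_{K_6\cap\{k-\frac1n<|u|<k\}}\fl\cdot Du\le C\int_{K_7\cap\{|u|>k-1\}}(|F|+|\fl|)\le\omega,
\]
by \eqref{trunc} and H\"older's inequality. Now test with $S_n\varphi$, where $\varphi$ is bounded and vanishes outside $B_6$. As $\fl\cdot Du\ge0$, the term containing $DS_n$ is at most $\omega\|\varphi\|_\infty$ in absolute value. Letting $n\to\infty$ and using \eqref{flux} and \eqref{trunc},
\begin{equation}\label{equk}
\Big|\int A(Du_k)\cdot D\varphi-\int F_1\varphi\Big|\le\omega\|\varphi\|_\infty+C\delta k^{1/p'}\|D\varphi\|_{L^p}.
\end{equation}

\emph{Step 2: construction of $w$.} Let $w=u_k-z$ minimize $\int_{K_6}(\Psi(Dw)-(F_1+c_0)w)$, where $c_0$ and the class of competitors $z\in W^{1,p}(K_6)$ are as follows. If $K\subset B_5$, then $\int F=0$; we let $c_0$ be the mean of $F_2$, impose no constraint, and normalize $z$ to have median $0$. Otherwise we take $c_0=0$ and require $z=0$ outside $B_4$. In the latter case there is $y\in K\cap\partial B_5$, and $z$ vanishes on $K_1(y)$, whose measure is at least $13^{-N}$.

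In both cases each of $z^+$ and $z^-$ vanishes on a fixed proportion of $K_6$. Minimality, \eqref{geom} and \eqref{trunc} give $\int|Dz|^p\le Ck$. Put $\mathcal D=(A(Du_k)-A(Dw))\cdot Dz$. Using $\varphi=\Tr_\sigma z$ in \eqref{equk} and in the equation of $w$, and noting that $\delta k=\delta^{1/2}$, we get
\begin{equation}\label{D}
\int_{\{|z|<\sigma\}}\mathcal D\le\omega\sigma\qquad(\sigma\ge1).
\end{equation}

\emph{Step 3: conclusion.} Let $\sigma\ge2$ and $G_\sigma=K_6\cap\{|u|<\sigma,\ |z|<\sigma\}$. By \eqref{mono}, $|Dz|^p\le C\mathcal D+\jb{Du}^p$, and so $\int_{G_\sigma}(\jb{Du}+|Dz|)^p\le C\sigma$. The functions $\psi_\pm=(\Tr_\sigma z^\pm-|u|)^+$ vanish wherever $z^\pm$ do, and
\[
|D\psi_\pm|\le|Dz|\chi_{G_\sigma}+|Du|\chi_{\{|u|<\sigma\}}.
\]
Hence $\int\psi_\pm^p\le C\sigma$. On $K_6\setminus G_\sigma$ one of $|u|,\psi_+,\psi_-$ is at least $\sigma/2$. It follows that, outside a subset of $K_6$ of measure at most $C\sigma^{1-p}$,
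\begin{equation}\label{good}
|u|<\sigma,\qquad|z|<\sigma,\qquad\jb{Dw}\le\jb{Du}+|Dz|\le\sigma .
\end{equation}
In particular $\jb{Dw}^{p-1}$ is bounded in weak $L^1$, hence in $L^{1/2}$, and \eqref{lip} provides $\Lambda$.

Finally, fix $\sigma$ so that the exceptional set has measure at most $\tau|K_2|/2$, and let $\delta$ be so small that $k\ge\sigma$. Where \eqref{good} holds we have $Dz=Du-Dw$, and there $|Dz|>\tau$ implies $\mathcal D\ge c\min\{\tau^p,\sigma^{p-2}\tau^2\}$. By \eqref{D}, this happens on a set of measure at most $\tau|K_2|/2$ if $\delta$ is small.
\end{proof}

We now prove the estimate assuming that $h$ itself is small at all scales. We use the comparison method of \cite{CP} in the exit-time form of \cite{AM}; for the gain produced by a Morrey condition see \cite{Min}.

\begin{lemma}\label{L3}
Let $1<s\le m<\infty$ and $\eta\in(0,1]$. There are $\delta_1\in(0,1)$ and $C$, depending on $s,m,\eta$, with the following property. If $u$ is a $\delta_1$-solution with datum $f$ in $K_{2R}$, if $h,f\in L^s(K_{2R})$, and if $r^\theta\|h+f\|_{1,K_r(x)}\le\delta_1$ whenever $B_r(x)\subset B_{2R}$, then for all $\Phi=\Phi^{s,m}_T$
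\[
\int_{K_R}\Phi(h)\le\eta\int_{K_{2R}}\Phi(f)+C|K_{2R}|\,\Phi(\|h+f\|_{1,K_{2R}}).
\]
\end{lemma}

\begin{proof}
By the natural scaling and monotone convergence we may take $R=1$ and $T<\infty$, so that all integrals are finite. Let $1\le R_1<R_2\le2$ and
\[
t>t_0:=\Big(\frac{160}{R_2-R_1}\Big)^N\|h+f\|_{1,K_2}.
\]
By \eqref{geom}, $\|h+f\|_{1,K_r(x)}\le t_0$ if $x\in K_{R_1}$ and $\frac{R_2-R_1}{40}\le r\le R_2-R_1$. So for a.e. $x\in K_{R_1}\cap\{h>t\}$ there is a largest $r<\frac{R_2-R_1}{40}$ at which this mean equals $t$. Vitali's lemma gives disjoint balls $B_{r_i}(x_i)$ such that the $B_{5r_i}(x_i)$ cover almost all of $K_{R_1}\cap\{h>t\}$, and
\[
\|h+f\|_{1,K_{r_i}(x_i)}=t,\qquad\|h+f\|_{1,K_{40r_i}(x_i)}\le t .
\]
In particular $r_i^\theta t\le\delta_1$. After the substitution \eqref{scal} with $x=x_i$ and $r=5r_i$, we have
\[
\|h\|_{1,K_8}\le1,\qquad\|F\|_{1,K_8}\le Cr_it^{1-1/\theta'}=C(r_i^\theta t)^{1/\theta}\le C\delta_1^{1/\theta}.
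\]
Given $\tau$, Lemma \ref{L2} applies with $M=1$ and $F_1=0$ if $\delta_1$ is small. With $\Lambda_1=(\Lambda(1)+1)^\gamma$, it gives in the original variables
\[
|K_{5r_i}(x_i)\cap\{h>\Lambda_1t\}|\le C\tau|K_{r_i}(x_i)|\le\frac{C\tau}t\int_{K_{r_i}(x_i)\cap\{h+f>t/2\}}(h+f).
\]
We sum over $i$, multiply by $\Phi'(t)$ and integrate over $t>t_0$. By \eqref{Phi},
\[
\int_{K_{R_1}}\Phi(h)\le C\tau\int_{K_{R_2}}\Phi(h)+C\tau\int_{K_2}\Phi(f)+\frac{C|K_2|}{(R_2-R_1)^{Nm}}\,\Phi(\|h+f\|_{1,K_2}),
\]
with $C$ independent of $\tau$. It remains to choose $\tau$ small and apply \cite[Lemma 6.1]{Giusti}.
\end{proof}

The last lemma shows that the smallness of $h$ follows from that of $f$.

\begin{lemma}\label{L4}
Let $s>1$, $s\ge q_c$ and $m_1=2\max\{s,m_0\}$. Let $\delta_1>0$ be at most the constant of Lemma \ref{L3} for the parameters $(s,m_1,1)$. There are $L\ge20$ and $\delta\in(0,\delta_1/2]$, depending on $s$ and $\delta_1$, such that every $\delta$-solution in $K_R$ with $h\in L^s(K_R)$ and \eqref{small} satisfies
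\begin{equation}\label{claim}
r^\theta\|h\|_{1,K_r(x)}\le\delta_1/2\qquad\text{whenever }B_{Lr}(x)\subset B_R .
\end{equation}
\end{lemma}

\begin{proof}
For small $r$ we have $|K_r(x)|\ge(r/\operatorname{diam}K)^N|K|$. Since $\theta\ge N/s$ and $h\in L^s$, absolute continuity of the integral gives \eqref{claim} for all $r$ below some $\rho>0$, which depends on $u$ and $K$. It therefore suffices to show that if \eqref{claim} holds for radii up to $\rho$, then it holds for radii up to $2\rho$.

Let $r\le2\rho$ and $B_{Lr}(x)\subset B_R$. By the natural scaling assume $x=0$ and $r=20/L$. Below, $o(1)$ denotes quantities that vanish as $\delta\to0$ for fixed $L$, uniformly in $u$ and $K$. The inductive hypothesis covers all balls of radius at most $r/2$ centred in $K_{10}$. Hence Lemma \ref{L3} applies in $K_{r/2}(y)$ for each $y\in K_8$. Define $T$ by $T^{m_1-s}\delta^s=1$. By \eqref{small} and a covering of $K_8$,
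\[
\|\Phi^{s,m_1}_T(h)\|_{1,K_8}\le C_L(1+T^{m_1-s}\delta^s)=2C_L .
\]
Since $T\to\infty$ as $\delta\to0$, it follows that
\[
\|h\chi_{\{h\le T\}}\|_{m_1,K_8}+\|h\|_{s,K_8}\le C_L,\qquad\|h\chi_{\{h>T\}}\|_{1,K_8}\le C_LT^{1-m_1}=o(1).
\]
Put $F_1=-H(Du)\chi_{\{h\le T\}}$ and $F_2=F-F_1$. Then $|F_2|\le f+\delta h+\kappa h\chi_{\{h>T\}}$, so $\|F_2\|_{1,K_8}=o(1)$. Lemma \ref{L2} gives $c_0=o(1)$ and $w$ with $\jb{Dw}\le C_L$ in $K_2$, such that $|Du-Dw|\le o(1)$ outside a proportion $o(1)$ of $K_2$.

The function $G=F_1+c_0+H(Dw)$ satisfies $\|G\|_{m_1,K_2}\le C_L$. By \eqref{H}, the admissible Hamiltonians are equicontinuous on $\{\jb\xi\le C_L\}$, so $|G|\le o(1)$ outside a proportion $o(1)$ of $K_2$. As $m_1>m_0$, we get $\|G\|_{m_0,K_2}=o(1)$. In the same way $\|h-\jb{Dw}^\gamma\|_{1,K_2}=o(1)$, because $s>1$.

For small $\delta$, \eqref{bern} now gives $\|\jb{Dw}^\gamma\|_{m_0,K_1}\le C_0$, where $C_0$ \emph{does not depend on $L$}. By \eqref{geom},
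\[
r^\theta\|h\|_{1,K_r}\le C_0\,r^{\theta-N/m_0}+o(1).
\]
Since $\theta>1>N/m_0$ and $r=20/L$, we obtain \eqref{claim} by choosing first $L$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\delta_1$ be the smaller of the constants of Lemma \ref{L3} for $(s,m,5^{-N}\eta)$ and $(s,m_1,1)$, and take $L,\delta$ from Lemma \ref{L4}. Let $r=R/(8L)$ and let $\{y_i\}$ be a maximal $r$-separated subset of $K_{R/2}$. The balls $B_r(y_i)$ cover $K_{R/2}$, and the balls $B_{2r}(y_i)$ overlap at most $5^N$ times. By \eqref{small} and \eqref{claim}, Lemma \ref{L3} applies in each $K_{2r}(y_i)$, and
\[
\|h+f\|_{1,K_{2r}(y_i)}\le C\min\{R^{-\theta},\|h+f\|_{1,K_R}\}.
\]
Summing over $i$ proves the estimate. The choices of constants used only upper bounds for $m$ and $1/(s-1)$, whence the last assertion.
\end{proof}

\section{Maximal regularity estimates for $p>1$ and $q\ge q_c$}\label{s_max}

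We turn to the problem
\begin{equation}\label{P}
\begin{cases}
-\dv A(Du)+H(Du)=f&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
on a bounded Lipschitz domain $\Omega$ with the following property:
\begin{equation}\tag{D}\label{Dom}
\begin{gathered}
\text{each point of $\partial\Omega$ has a neighbourhood $U$ and a $C^1$ diffeomorphism $\Theta$ of $U$}\\
\text{onto a bounded open set, such that $\Theta(U\cap\Omega)$ is convex.}
\end{gathered}
\end{equation}
All bounded convex domains and all bounded $C^1$ domains satisfy \eqref{Dom}. We put $\Omega_r(x)=\Omega\cap B_r(x)$, always with $x\in\Omega$.

By a \emph{solution} of \eqref{P} we mean a function $u\in W^{1,p}(\Omega)$ such that $h\in L^s(\Omega)$ for some $s>1$ with $s\ge q_c$, and
\[
\int_\Omega A(Du)\cdot D\varphi+\int_\Omega H(Du)\varphi=\int_\Omega f\varphi\qquad\forall\varphi\in W^{1,p}(\Omega)\cap L^\infty(\Omega).
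\]
This includes all Lipschitz weak solutions. The condition on $h$ is only qualitative, and $s\ge q_c$ cannot be omitted (Remark \ref{r_class}).

\begin{thm}\label{main}
Let $p>1$ and $\gamma>p-1$, and assume \eqref{A}, \eqref{H}, \eqref{Dom}. Let $1<q<\infty$ and $q\ge q_c$. There are $C,\delta>0$ such that every solution of \eqref{P} with $f\in L^q(\Omega)$ has $h=\jb{Du}^\gamma\in L^q(\Omega)$, and the following hold.
\begin{itemize}
\item[(i)] If $q>q_c$, then
\[
\|h\|_{L^q(\Omega)}+\|\dv A(Du)\|_{L^q(\Omega)}\le C\Big(\frac q{q-q_c}\Big)^{1/q}\|f\|_{L^q(\Omega)}.
\]
\item[(ii)] If $q=q_c$, then
\[
\sup_{t>0}\,t\,|\{h>t\}|^{1/q}\le C\|f\|_{L^q(\Omega)}.
\]
\item[(iii)] If $q=q_c$ and $\varrho>0$ is such that $r^\theta\|f\|_{q,\Omega_r(x)}<\delta$ for all $x\in\Omega$ and $r\le\varrho$, then
\[
\|h\|_{L^q(\Omega)}\le C\log^{1/q}\Big(2+\frac{\operatorname{diam}\Omega}\varrho\Big)\|f\|_{L^q(\Omega)}.
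\]
\end{itemize}
The constants depend only on $N,p,\gamma,\kappa,q,\Omega$, and are uniform for $q$ in compact subsets of $(1,\infty)$. If $\Omega$ is convex they do not depend on $\Omega$, and moreover $\|h\|_{L^\infty(\Omega)}\le C(N,p,\gamma,\kappa)\|f\|_{L^\infty(\Omega)}$.
\end{thm}

\begin{rem}
In \cite[Theorem 3.1]{CGL} the bounds on $H$ are required only for large $|\xi|$. If $\eps\le1$, a locally bounded Hamiltonian of that kind can be modified on a ball so as to satisfy \eqref{H}, and this changes $f$ by a bounded function. Applying (i) with source $f-\lambda u$, we get in their setting
\[
\||Du|^\gamma\|_{L^q(\Omega)}\le C\big(|\Omega|^{1/q}+\|f-\lambda u\|_{L^q(\Omega)}\big).
\]
At $q=q_c$ we have $r^\theta\|f\|_{q,\Omega_r(x)}\le C_\Omega\|f\|_{L^q(\Omega_r(x))}$ for $r\le1$. Thus (iii) covers both small and uniformly integrable data, with no need for a zero-th order term. Their endpoint statement for $\lambda>0$ is contained in Theorem \ref{zero}.
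\end{rem}

We first transfer the local estimate to $\Omega$.

\begin{lemma}\label{L5}
Let $s,m,\eta$ be as in Theorem \ref{local}. There are $\delta,C$ with the same dependences as there, and $r_0>0$ depending also on $\Omega$, with the following property. Let $u$ solve \eqref{P} with $h\in L^s(\Omega)$, let $y\in\Omega$ and $R\le r_0$, and suppose that $r^\theta\|f\|_{s,\Omega_r(x)}\le\delta$ whenever $B_r(x)\subset B_R(y)$. Then for all $\Phi=\Phi^{s,m}_T$
\[
\int_{\Omega_{R/4}(y)}\Phi(h)\le\eta\int_{\Omega_R(y)}\Phi(|f|)+C|\Omega_R(y)|\,\Phi\big(\min\{R^{-\theta},\|h+|f|\|_{1,\Omega_R(y)}\}\big).
\]
If $\Omega$ is convex one can take $r_0=\infty$.
\end{lemma}

\begin{proof}
The convex case is Theorem \ref{local}. In general, linear maps preserve convexity, so we may assume in \eqref{Dom} that $D\Theta$ is the identity at the given point. Let $\delta'>0$. By compactness there is $r_0$ such that each ball $B=B_{2r_0}(y)$ carries a diffeomorphism $\Theta$ with $|D\Theta-\mathrm{Id}|\le\delta'$ and $\Theta(\Omega\cap B)=K\cap\Theta(B)$, for some bounded open convex $K$. Let $\tilde u=u\circ\Theta^{-1}$ and $P=D\Theta\circ\Theta^{-1}$. Then $-\dv\fl=F$ in $K_{3R/4}(\Theta(y))$, where
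\[
\fl=\frac{PA(P^TD\tilde u)}{\det P},\qquad F=\frac{f\circ\Theta^{-1}-H(P^TD\tilde u)}{\det P}.
\]
By \eqref{A} and \eqref{H}, $\tilde u$ is a $C\delta'$-solution with datum $2|f|\circ\Theta^{-1}$. For small $\delta'$, distances and volumes change by factors close to $1$. We apply Theorem \ref{local} in $K_{3R/4}(\Theta(y))$, with a smaller $\eta$, and change variables back.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Testing with $\varphi=1$ gives
\begin{equation}\label{mass}
\|h\|_{1,\Omega}\le\kappa\|f\|_{1,\Omega},
\end{equation}
so we may assume $f\not\equiv0$. We may also assume that the exponent $s$ in the definition of solution is at most $q$. Take $\delta$ and $r_0$ from Lemma \ref{L5}, valid for $\eta=1$ and for both $m=q$ and $m=2q$. We shall use that $|\Omega_R(x)|\le C(R/r)^N|\Omega_r(x)|$ for $r\le R$, with $C=1$ if $\Omega$ is convex.

\emph{Step 1: the balls on which $f$ concentrates.} Let $R(x)$ be the least $r\le r_0$ with $r^\theta\|f\|_{q,\Omega_r(x)}=\delta$, and $R(x)=\infty$ if there is none. Since $q\ge q_c$, we have $\inf_\Omega R>0$. If $r_0=\infty$, then $R$ is finite everywhere.

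We choose points $x_j$ with radii $R_j=R(x_j)$ recursively. Call $x$ \emph{available} if $R(x)<\infty$ and $B_{R(x)}(x)$ misses all the balls $B_{R_i}(x_i)$ already chosen. Let $x_j$ be an available point whose radius is at most twice the infimum of the radii of available points. The process stops, because the centres are separated and $\Omega$ is bounded. The chosen balls are disjoint, and so
\begin{equation}\label{pack}
\sum_jR_j^{-\theta q}|\Omega_{R_j}(x_j)|=\delta^{-q}\sum_j\int_{\Omega_{R_j}(x_j)}|f|^q\le\delta^{-q}\int_\Omega|f|^q .
\end{equation}
If $R(x)<\infty$, let $j$ be the first index for which $B_{R_j}(x_j)$ meets $B_{R(x)}(x)$. Then $x$ was available at step $j$, so $R_j\le2R(x)$ and $|x-x_j|\le3R(x)$. Hence
\[
\rho_1(x):=\frac1{10}\min_j\big(R_j+|x-x_j|\big)\le\frac12R(x)\qquad\text{in }\Omega,
\]
where $\rho_1=\infty$ if no ball was chosen. Put $\rho=\min\{\rho_1,r_0\}$ and $W=\rho_1^{-\theta}+\|f\|_{1,\Omega}$.

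\emph{Step 2: control of $h$ by $f$ and $W$.} The function $\rho$ is finite, bounded away from zero and $\frac1{10}$-Lipschitz. Take a maximal family of disjoint balls $B_{\rho(y_i)/12}(y_i)$ and set
\[
Q_i=\Omega_{\rho(y_i)/4}(y_i),\qquad Q_i^*=\Omega_{\rho(y_i)}(y_i).
\]
The $Q_i$ cover $\Omega$, the overlap of the $Q_i^*$ is bounded in terms of $N$, and $W$ is comparable to a constant on each $Q_i^*$. For $x\in Q_i^*$ we have $\rho(y_i)\le\frac{10}9\rho(x)<R(x)$. So Lemma \ref{L5} applies in $Q_i^*$ and gives
\begin{equation}\label{key}
\int_{Q_i}\Phi(h)\le\int_{Q_i^*}\Phi(|f|)+C\int_{Q_i^*}\Phi(W).
\end{equation}
Indeed, if $\rho(y_i)=\rho_1(y_i)$ we use the first entry of the minimum in that lemma. If $\rho(y_i)=r_0$, which does not occur for convex $\Omega$, we use the second entry together with \eqref{mass}.

Summing \eqref{key} with $\Phi(y)=y^q$ yields
\begin{equation}\label{hW}
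\|h\|_{L^q(\Omega)}\le C\|f\|_{L^q(\Omega)}+C\|\rho_1^{-\theta}\|_{L^q(\Omega)}<\infty .
\end{equation}
Thus $h\in L^q(\Omega)$. We now repeat Steps 1 and 2 with $s=q$, so that no constant depends on $s$.

\emph{Step 3: proof of (i) and (iii).} Decomposing $\Omega$ into dyadic annuli around each $x_j$,
\[
\int_\Omega\rho_1^{-\theta q}\le C\sum_j\int_\Omega\frac{dx}{(R_j+|x-x_j|)^{\theta q}}\le C\sum_jR_j^{-\theta q}|\Omega_{R_j}(x_j)|\sum_k2^{-k\theta(q-q_c)},
\]
where $0\le k\le1+\log_2^+(\operatorname{diam}\Omega/R_j)$. If $q>q_c$, the inner sum is at most $Cq/(q-q_c)$. In case (iii) we have $R_j\ge\varrho$, and it is at most $C\log(2+\operatorname{diam}\Omega/\varrho)$. We conclude by \eqref{pack} and \eqref{hW}. The bound on $\dv A(Du)$ follows from the equation.

\emph{Step 4: proof of (ii).} Now $\theta q=N$. The set $\{\rho_1^{-\theta}>t\}$ is covered by the balls $B_r(x_j)$ with $r=10t^{-1/\theta}$ and $R_j<r$. By \eqref{pack},
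\[
|\{\rho_1^{-\theta}>t\}|\le Ct^{-q}\sum_jR_j^{-N}|\Omega_{R_j}(x_j)|\le Ct^{-q}\int_\Omega|f|^q .
\]
The same bound therefore holds for $|\{W>t\}|$. We use \eqref{key} with $\Phi=\Phi_t^{q,2q}$ when $W\le t$ on $Q_i^*$, and the trivial bound $|Q_i|\le|Q_i^*|$ otherwise. In both cases
\[
|Q_i\cap\{h>t\}|\le t^{-q}\int_{Q_i^*}|f|^q+C\int_{Q_i^*}\min\{1,(W/t)^{2q}\}.
\]
Summing over $i$ proves (ii), since
\[
\int_\Omega\min\{1,(W/t)^{2q}\}=2q\,t^{-2q}\int_0^t\tau^{2q-1}|\{W>\tau\}|\,d\tau\le Ct^{-q}\int_\Omega|f|^q .
\]

\emph{Step 5: bounded data.} Let $\Omega$ be convex and $f$ bounded. By (i), $h\in L^{m_0}(\Omega)$. Theorem \ref{local}, with $s=m=m_0$ and $R^\theta\|f\|_{L^\infty}=\delta$, gives $\|h\|_{m_0,\Omega_{R/2}(x)}\le CR^{-\theta}$ for every $x$. We scale naturally to $R=8$ and apply \eqref{lip} to $u$, with $F=f-H(Du)$. Scaling back, $h\le CR^{-\theta}\le C\|f\|_{L^\infty}$.
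\end{proof}

\section{Maximal regularity estimates for $\lambda>0$}\label{s_zero}

We now consider
\begin{equation}\label{Pl}
\begin{cases}
\lambda u-\dv A(Du)+H(Du)=f&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
understood as \eqref{P} with source $f-\lambda u$, and look for bounds in terms of $f$ alone. In this section $\|\cdot\|_q$ is the norm of $L^q(\Omega)$, $f_E=(|f|-E)^+$, and constants may depend on $q$ and $\Omega$, but not on $\lambda$.

\begin{thm}\label{zero}
Assume \eqref{A}, \eqref{H}, \eqref{Dom} and $\eps\le1$, with $\eps=0$ if $p<2$. Let $1<q<\infty$ and $q\ge q_c$. There are $E_0,\mu>0$ such that, for all $\lambda>0$ and $f\in L^q(\Omega)$, every bounded solution of \eqref{Pl} satisfies
\begin{equation}\label{tail}
\|(\lambda|u|-2E)^+\|_q\le4\|f_E\|_q\qquad\text{whenever }E\ge E_0\text{ and }\|f_E\|_q\le\mu E^{1-q_c/q}.
\end{equation}
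Consequently:
\begin{itemize}
\item[(i)] if $q>q_c$, then $\lambda\|u\|_q+\|h\|_q\le C\big(1+\|f\|_q^{q/(q-q_c)}\big)$;
\item[(ii)] if $q=q_c$, then $\lambda\|u\|_q+\|h\|_q$ stays bounded, uniformly in $\lambda$, as $|f|^q$ varies in a uniformly integrable set.
\end{itemize}
\end{thm}

\begin{proof}
We use a continuity argument in the level $E$, in the spirit of \cite{GMP,CG}. Let $m=q+2Np$, and take $\delta,r_0$ from Lemma \ref{L5} for $(q,m,\eta)$, with $\eta$ fixed in Step 1. Choose $E_0\ge2^{1+\gamma/2}\kappa$ so large that $r:=(\delta/(6E))^{1/\theta}\le\min\{r_0,1\}$ for $E\ge E_0$. Put
\[
v=(-u-2E/\lambda)^+,\qquad Z(E)=\|\lambda v\|_q+r^{-p}\|v^{p-1}\|_q .
\]
Below we test with positive powers $g^\sigma$ of bounded nonnegative Sobolev functions; this is justified by using $(g+\tau)^\sigma-\tau^\sigma$ and letting $\tau\to0$. Since $H\ge0$, testing with $((\lambda u-E)^+)^{q-1}$ gives $\|(\lambda u-E)^+\|_q\le\|f_E\|_q$. Hence
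\begin{equation}\label{f1}
|f-\lambda u|\le3E+f_1,\qquad f_1:=f_E+(\lambda u-E)^++\lambda v,\qquad\|f_1\|_q\le2\|f_E\|_q+Z(E).
\end{equation}
We claim that, if $\mu$ is small and $E\ge E_0$,
\begin{equation}\label{boot}
\|f_E\|_q+Z(E)\le5\mu E^{1-q_c/q}\quad\Longrightarrow\quad Z(E)\le3\|f_E\|_q .
\end{equation}
The natural scaling multiplies $E$, $h$, $f$, $\lambda u$ and $r^{-p}v^{p-1}$ by $r^\theta$ and leaves \eqref{boot} unchanged. So we may assume $r=1$ and $E=\delta/6$. The inequality $\kappa(2\eps)^{\gamma/2}\le E/2$ is preserved. On the dilated Lipschitz domain we have, uniformly, $|\Omega_t(x)|\ge ct^N$ for $t\le1$. Summing local Sobolev inequalities we also have, for any $V\ge0$,
\begin{equation}\label{form}
\int V|z|^p\le C\sup_x\|V\|_{L^N(\Omega_1(x))}\int(|Dz|^p+|z|^p).
\end{equation}

\emph{Step 1: splitting of $h$.} By \eqref{f1}, for $t\le1$ and small $\mu$,
\[
t^\theta\|f-\lambda u\|_{q,\Omega_t(x)}\le\delta/2+C\mu\le\delta .
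\]
Let $\{y_i\}$ be a maximal $\frac14$-separated subset of $\Omega$. Lemma \ref{L5} gives, for all $T$,
\[
\int_{\Omega_{1/4}(y_i)}\Phi_T^{q,m}(h)\le C_\eta+2^m\eta\,T^{m-q}\int_{\Omega_1(y_i)}f_1^q .
\]
Choose $T=T_i$ so that the two terms on the right are equal, with $T_i=\infty$ if the last integral vanishes. Then
\[
\int_{\Omega_{1/4}(y_i)\cap\{h\le T_i\}}h^m\le2C_\eta,\qquad\int_{\Omega_{1/4}(y_i)\cap\{h>T_i\}}h^q\le2^{m+1}\eta\int_{\Omega_1(y_i)}f_1^q .
\]
Let $h_1$ equal $h$ on $\bigcup_i(\Omega_{1/4}(y_i)\cap\{h>T_i\})$ and zero elsewhere, and let $h_0=h-h_1$. For a suitable $\eta=\eta(N,m,q,\kappa)$,
\[
\|\kappa h_1\|_q\le\tfrac1{10}\|f_1\|_q,\qquad\sup_x\|h_0\|_{L^m(\Omega_1(x))}\le C .
\]
Distinguishing the cases $|Du|^2\le\eps$ and $|Du|^2>\eps$, we get
\[
H(Du)\le E/2+b|Du|^{p-1}+\kappa h_1,\qquad b=Ch_0^{1/\theta}.
\]

\emph{Step 2: proof of \eqref{boot}.} Let $\sigma$ be either $q-1$ or $(p-1)(q-1)$. Put $z=v^{(\sigma+p-1)/p}$ and $G=f_E+\kappa h_1$. Our assumption on $\eps$ ensures $A(\xi)\cdot\xi\ge c|\xi|^p$. We test \eqref{Pl} with $-v^\sigma$, apply Young's inequality to the term with $b$, and add $\int z^p$ to both sides. This gives
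\[
\int\Big(\lambda v+v^{p-1}+\frac E2\Big)v^\sigma+c\int|Dz|^p\le\int Gv^\sigma+\int Vz^p,\qquad V=1+Cb^p .
\]
The function $V$ is bounded in $L^{2N}(\Omega_1(x))$ uniformly in $x$, and $\|v^{p-1}\|_q\le5\mu$. So the set $S=\{Vv^{p-1}>E/4\}$ satisfies $|S\cap\Omega_1(x)|\le C\mu^{1/2}$. By H\"older's inequality and \eqref{form}, applied to $V\chi_S$,
\[
\int Vz^p\le\frac E4\int v^\sigma+C\mu^{\frac1{4N}}\int(|Dz|^p+z^p).
\]
Since $V\ge1$, for small $\mu$ this implies $\int Vz^p\le\frac E2\int v^\sigma+c\int|Dz|^p$. Therefore
\[
\int(\lambda v+v^{p-1})v^\sigma\le\int Gv^\sigma .
\]
The two choices of $\sigma$ give $\|\lambda v\|_q\le\|G\|_q$ and $\|v^{p-1}\|_q\le\|G\|_q$. Thus $Z\le2\|f_E\|_q+\frac15(2\|f_E\|_q+Z)$, which proves \eqref{boot}.

\emph{Step 3: conclusion.} If the conditions in \eqref{tail} hold at a level $E_1$, they hold for all $E\ge E_1$. On $[E_1,\infty)$ the function $Y(E)=E^{q_c/q-1}(\|f_E\|_q+Z(E))$ is continuous, and $Y\le\mu$ for large $E$ because $u$ is bounded. By \eqref{boot}, $Y$ takes no value in $(4\mu,5\mu]$. Hence $Y(E_1)\le4\mu$ and $Z(E_1)\le3\|f_{E_1}\|_q$. Together with the bound on $(\lambda u-E_1)^+$, this proves \eqref{tail}.

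For (i), take $E=\max\{E_0,(\|f\|_q/\mu)^{q/(q-q_c)}\}$ to get $\lambda\|u\|_q\le CE$, and apply Theorem \ref{main}(i). For (ii), \eqref{tail} shows that $|\lambda u|^q$, and hence $|f-\lambda u|^q$, varies in a uniformly integrable set. So Theorem \ref{main}(iii) applies with a fixed $\varrho$.
\end{proof}

\section{Final remarks}\label{s_fin}

The examples below concern the model \eqref{model}. If $u$ is radial and $y=(u')^{p-1}\ge0$, then $h=y^{\theta'}$ and the equation reads
\begin{equation}\label{ode}
\lambda u-y'-\frac{N-1}r\,y+y^{\theta'}=f .
\end{equation}

\begin{rem}[Sharpness of Theorem \ref{main}]\label{r_sharp}
Let $\lambda=0$ and $q_c>1$, that is, $\theta<N$. We refine the truncated singular solution of \cite[Remark 3.1]{CG}. The function
\[
y_0(r)=\Big(\frac r{N-\theta}+r^{\frac{N-1}{\theta-1}}\Big)^{1-\theta}
\]
solves \eqref{ode} with $f=0$. It behaves like $r^{1-\theta}$ at $0$ and like $r^{1-N}$ at infinity. Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $y_j(r)=\zeta(jr)(1-\zeta(r/j))y_0(r)$. The corresponding source is $O(j^\theta)$ for $1/j\le r\le2/j$, is $O(j^{-N})$ for $j\le r\le2j$, and vanishes elsewhere. Hence
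\[
\int|f_j|^q\le C\big(j^{\theta(q-q_c)}+j^{-N(q-1)}\big),\qquad h_j\ge c|x|^{-\theta}\quad\text{for }2/j\le|x|\le1 .
\]
As $Du_j$ has compact support, the natural scaling produces Lipschitz solutions of the Neumann problem in any domain, with the same ratio between the norms of $h_j$ and $f_j$. Let $j\to\infty$.
\begin{itemize}
\item If $1<q<q_c$, then $\|h_j\|_{L^{q,\infty}}/\|f_j\|_{L^q}\to\infty$, so there is no weak-type estimate.
\item If $q=q_c$, then $\|h_j\|_{L^q}/\|f_j\|_{L^q}\ge c\log^{1/q}j$, while after scaling into a fixed ball one can take $\varrho=cj^{-2}$. So the weak norm in (ii) cannot be replaced by the strong one, and the logarithm in (iii) is optimal.
\item If $q_c<q\le q_c+1$, then $\liminf_j\|h_j\|_{L^q}/\|f_j\|_{L^q}\ge c(q-q_c)^{-1/q}$, which matches (i).
\end{itemize}
In view of \eqref{mass}, the linear $L^q$ estimate holds for $q\in[1,\infty)$ if and only if $q=1$ or $q>q_c$.
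\end{rem}

\begin{rem}[The class of solutions]\label{r_class}
Let $q_c>1$ and $\gamma q_c>p$. Omitting the inner cut-off in Remark \ref{r_sharp} gives a weak solution in $W^{1,p}$ with bounded source and $h\approx|x|^{-\theta}$ near the origin. So the a priori condition $h\in L^{q_c}$ cannot be relaxed even to $h\in L^{q_c,\infty}$.
\end{rem}

\begin{rem}[Sharpness of Theorem \ref{zero}]
Let $\Omega=B_1$, let $E$ be large and $r_E=E^{-1/\theta}$, and fix $M$ with $M^{\theta'}>(N-1)M+2$. Solve \eqref{ode} with $f=0$ backwards from $u(1)=-E/\lambda$, $y(1)=0$. As long as $r\ge r_E$ and $-2E\le\lambda u\le-E$, we have $y'<0$ where $y=0$ and $y'>0$ where $y=ME^{1/\theta'}$. Hence $0\le y\le ME^{1/\theta'}$ and $0\le u'\le CE^{1/\gamma}$. If $C\lambda E^{1/\gamma}<E$, these bounds persist down to $r_E$.

Extend $y$ linearly to $[0,r_E]$, with $y(0)=0$. We obtain a Lipschitz solution of \eqref{model} with $|f|\le CE\chi_{B_{r_E}}$, and so
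\[
\|f\|_{L^q}\le CE^{1-q_c/q},\qquad\lambda u\le-E,\qquad\int_{B_1}h=\int_{B_1}(f-\lambda u)\ge cE .
\]
Thus the exponent in \eqref{i3} cannot be lowered, for either term, in a bound uniform in $\lambda$. If $\gamma>1$, the example works for each fixed $\lambda>0$.
\end{rem}

\begin{rem}[Lipschitz domains]
Assumption \eqref{Dom} cannot be dropped. Let $p=\gamma=2$ and $\lambda=0$. Let $\Omega$ be the product of the plane sector $\{0<r<1,\ 0<\vartheta<\alpha\}$ with $(0,1)^{N-2}$, where $\alpha\in(\pi,2\pi)$ satisfies $q_\alpha:=\alpha/(\alpha-\pi)>N/2$. With $\zeta$ as above, set
\[
U=2+(1-\zeta(4r))\,r^{\pi/\alpha}\cos(\pi\vartheta/\alpha).
\]
Then $u=-\log U$ solves \eqref{model} with the bounded source $f=\Delta U/U$, but $|Du|^2\in L^q(\Omega)$ exactly when $q<q_\alpha$.
\end{rem}

\begin{rem}
Our results are a priori estimates, and we have not discussed existence. By Theorem \ref{main}(i), any estimate for $-\dv A(Du)=F$ in terms of $\|F\|_{L^q}$, with $\max\{1,q_c\}<q<\infty$, carries over to \eqref{P} with $\|f\|_{L^q}$ in its place. In particular, the question raised in \cite{CGL} of whether $|Du|^{p-2}Du\in W^{1,q}$ reduces to the same question for the $p$-Poisson equation, which we do not address.
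\end{rem}

\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. 136 (2007).

\bibitem{AC} C. A. Antonini and A. Cianchi, \emph{Global Lipschitz regularity in anisotropic elliptic problems with natural gradient growth}, arXiv:2507.14606.

\bibitem{BL} A. Banerjee and J. L. Lewis, \emph{Gradient bounds for $p$-harmonic systems with vanishing Neumann data in a convex domain}, arXiv:1305.0078.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989).

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998).

\bibitem{CM} A. Cianchi and V. Maz'ya, \emph{Global Lipschitz regularity for a class of quasilinear elliptic equations}, Comm. Partial Differential Equations 36 (2011).

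\bibitem{CG} M. Cirant and A. Goffi, \emph{On the problem of maximal $L^q$-regularity for viscous Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 240 (2021).

\bibitem{CGL} M. Cirant, A. Goffi and T. Leonori, \emph{Gradient estimates for quasilinear elliptic Neumann problems with unbounded first-order terms}, arXiv:2211.03760.

\bibitem{CKWZ} M. Cirant, F. Kong, J. Wei and X. Zeng, \emph{Critical mass phenomena and blow-up behavior of ground states in stationary second order mean-field games systems with decreasing cost}, arXiv:2405.05484.

\bibitem{CV} M. Cirant and G. Verzini, \emph{Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms}, Adv. Math. 409 (2022).

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina and A. Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 28 (1999).

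\bibitem{Giusti} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem{G} A. Goffi, \emph{On the optimal $L^q$-regularity for viscous Hamilton--Jacobi equations with subquadratic growth in the gradient}, Commun. Contemp. Math. 26 (2024), 2350019.

\bibitem{G26} A. Goffi, \emph{Quantitative maximal $L^2$-regularity for viscous Hamilton--Jacobi PDEs in 2D and Mean Field Games}, arXiv:2603.09515.

\bibitem{GP} A. Goffi and F. Pediconi, \emph{Sobolev regularity for nonlinear Poisson equations with Neumann boundary conditions on Riemannian manifolds}, arXiv:2110.15450.

\bibitem{GMP} N. Grenon, F. Murat and A. Porretta, \emph{A priori estimates and existence for elliptic equations with gradient dependent terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 13 (2014).

\bibitem{K} F. Kong, \emph{Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems}, arXiv:2608.25066.

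\bibitem{Lieb} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).

\bibitem{Lions} P.-L. Lions, \emph{Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre}, J. Analyse Math. 45 (1985).

\bibitem{Min} G. Mingione, \emph{Gradient estimates below the duality exponent}, Math. Ann. 346 (2010).

\bibitem{NP} Q.-H. Nguyen and N. C. Phuc, \emph{A comparison estimate for singular $p$-Laplace equations and its consequences}, arXiv:2202.11318.

\bibitem{Shen} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995).

\end{thebibliography}

\end{document}
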